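\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{On the Degrees of K3 Surfaces with Rational Double Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barth proved that complex K3 surfaces with nine cusps exist exactly in the degrees $0$ and $2$ modulo $6$. We determine the possible degrees for every configuration of rational double points of total Milnor number at most $18$, in every characteristic. Over $\C$, existence in degree $2d$ is decided by three independent conditions on $d$, modulo $4$, $9$ and $5$. The period $180$ and the bound $18$ are optimal. In characteristic $p$, where we allow quasi-polarizations, the condition at $p$ disappears and the others stay unchanged. The exceptions are $21$ configurations for $p=2$ and two for $p=3$, whose degrees we also determine. Periodicity fails in exactly one case.

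An appendix shows that quartic surfaces with nine cusps exist in characteristic three, and only there.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By a theorem of Barth [B], a complex K3 surface with nine cusps and a polarization of degree $2d$ exists if and only if $d\not\equiv2 \bmod 3$. Roulleau [R] classified the moduli spaces of these surfaces. Katsura and Sch\"utt [KS] showed that the lattice behind Barth's congruence is the same in every characteristic $\ne3$. Shimada and Zhang [SZ] found the degrees of K3 surfaces with ten cusps, which exist only in characteristic $3$. Nodal complex K3 surfaces of all degrees are classified in [C].

For arbitrary rational double points, the known classifications either fix the degree or ignore it. Complex projective models of degrees $2$ and $4$ were treated by Urabe and Yang (see [U], [Y1], [Y2]), and those of degrees up to $8$ by G\"une\c s Akta\c s [G], whose algorithm can be run in any given degree. Shimada [S] listed the configurations occurring in some degree over $\C$. He also compared this list with the supersingular one, for odd $p$ prime to the determinant of the configuration. Garbagnati, Penegini and Perego [GPP, section 6] point out that a given configuration may admit only particular degrees.

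This note finds these degrees for all configurations of rank at most $18$, the rank of $9A_2$. The ground field is $\C$, in which case we put $p=0$, or an algebraically closed field of characteristic $p>0$. Let $R$ be a sum of Dynkin diagrams of types $A,D,E$, of total rank $\mu$. Consider the projective surfaces whose minimal resolution is a K3 surface and whose singularities are rational double points of type exactly $R$. Let $\Delta(R,p)\subset\N=\{1,2,\dots\}$ be the set of $d$ for which one of them carries a nef line bundle $H$ with $H^2=2d$. As in [B], the class of $H$ need not be primitive.

\st{Theorem} {\em Let $\mu\le18$. There are sets $\Delta_2(R),\Delta_3(R),\Delta_5(R)\subset\N$, unions of residue classes modulo $4$, $9$, $5$ respectively, with the following properties.

a) $\Delta(R,0)=\Delta_2(R)\cap\Delta_3(R)\cap\Delta_5(R)$, and over $\C$ one can take $H$ ample.

b) For $p>0$,
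$$\Delta(R,p)=\Delta_p^*(R)\ \cap\bigcap_{\ell\in\{2,3,5\}\setminus\{p\}}\Delta_\ell(R),$$
where $\Delta_p^*(R)=\N$ except in the following $23$ cases.}

\begin{center}
\begin{tabular}{c|p{7.4cm}|l}
$p$ & $R$ & $\Delta_p^*(R)$\\ \hline
$3$ & $A_8+4A_2+2A_1$ & $d\not\equiv1 \bmod 3$\\ \hline
$3$ & $A_8+5A_2$ & $d\not\equiv3 \bmod 9$\\ \hline
$2$ & ${D_9+3A_3}$, \ ${D_7+D_5+2A_3}$, \ ${3D_5+A_3}$, \newline
${D_7+3A_3+2A_1}$, \ ${2D_5+2A_3+2A_1}$, \newline
${D_5+D_4+3A_3}$, \ ${D_5+3A_3+4A_1}$, \newline
${D_6+4A_3}$, \ ${D_4+4A_3+2A_1}$, \ ${4A_3+6A_1}$ & $d\not\equiv1 \bmod 4$\\ \hline
$2$ & ${D_5+A_4+3A_3}$, \ ${D_5+3A_3+2A_2}$, \newline
${A_4+4A_3+2A_1}$, \ ${4A_3+2A_2+2A_1}$ & $d\not\equiv3 \bmod 4$\\ \hline
$2$ & ${A_6+4A_3}$, \ ${A_4+4A_3+A_2}$ & $d\not\equiv2 \bmod 4$\\ \hline
$2$ & ${2D_5+2A_3+A_2}$, \ ${D_5+3A_3+A_2+2A_1}$, \newline
${4A_3+A_2+4A_1}$ & $d$ even\\ \hline
$2$ & $D_7+3A_3+A_2$ & $d=4^j\cdot\mbox{odd},\ j\ge1$\\ \hline
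$2$ & $D_4+4A_3+A_2$ & empty
\end{tabular}
\end{center}

The sets $\Delta_5$ and $\Delta_3$ are given by closed formulas in 2.2 and 2.3. For $\Delta_2$ we give in 2.4 a finite rule, which involves only the discriminant group of $R$. Here is a consequence:

\medskip
{\em The list of configurations of rank $\le18$ on complex K3 surfaces of degree $2d$ depends only on $d$ modulo $180$. Each one that occurs at all occurs in degree $360$.}
\medskip

No smaller period works, and for $\mu=19$ a non-empty set $\Delta(R,0)$ is never periodic (see 2.5). For $R=9A_2$ the theorem gives Barth's congruence when $p\ne3$, and no condition when $p=3$. The appendix shows that ``nef'' cannot always be replaced by ``ample'' in positive characteristic. We do not treat $\mu\ge19$ in positive characteristic.

The translation into lattices is the usual one. It rests on Nikulin's theory [N], and like [S] we compare the K3 lattice with the supersingular lattices one prime at a time. The main work is to compute the values of the orthogonal complement of $R$, above all at the primes $2$ and $3$. Supersingular surfaces do not give all the degrees. The missing ones come from reducing surfaces of Picard number $20$, a device also used in [V]; for good reduction of such surfaces see also [M]. No computer calculation is needed.

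\section{Lattices}

\subsection{Jordan decompositions}

We recall some facts from [CS, chapter 15] and [N]. Let $K$ be an even $\Z_\ell$-lattice. Put $q(x)=x^2/2$ and $A_K=K^*/K$, and let $K(n)$ be $K$ with its form multiplied by $n$. We call $K$ {\em universal} if $q(K)=\Z_\ell$. We write
$$K=K_0\oplus K_1(\ell)\oplus K_2(\ell^2)\oplus\cdots$$
with unimodular $K_i$. The number $\lambda(K)=\rk K-\rk K_0$ is the minimal number of generators of $A_K$.

An even unimodular lattice is determined by its rank and determinant. In rank $2n$ it is either $U^n$ ({\em split}) or $U^{n-1}\oplus V$ ({\em non-split}). Here $U$ is the hyperbolic plane and $V$ the anisotropic one. The zero lattice counts as even and split.

For odd $\ell$ the $K_i$ are unique up to isometry. If $K_i=0$ for $i\ge3$, the Witt class of $K_1$ depends only on $K\otimes\Q_\ell$.

For $\ell=2$ the ranks and parities of the $K_i$ are invariants. The lattice $K_1$ is even if and only if $x^2$ is integral for all $x\in A_K$ with $2x=0$. Likewise $K_2$ is even if and only if $2x^2$ is integral whenever $4x=0$. The rank of $K_0$ is even, and $K_0$ is split if and only if $\det K_0\equiv\pm1 \bmod 8$. If $K_1$ is even, this property is an invariant of $K$, given by the Arf invariant of $q \bmod 2$. If $K_1$ is odd, we may choose $K_0$ split, because $V\oplus\la2c\ra$ contains $U$ for odd $c$. An odd unimodular lattice is diagonalizable, and it is also the sum of an even one and one or two lattices of rank one.

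\st{Lemma} {\em Let $K=K_0\oplus N$, and let $K'=K+\Z_\ell v$, with $v\in N^*$, be an even overlattice of index $\ell$.

a) If the class of $v$ is not in $\ell A_K$, there is $g\in N$ with $(v,g)=1$, and we may take $K'_0=K_0\oplus(\Z_\ell v+\Z_\ell g)$. So $\lambda(K')=\lambda(K)-2$. The new plane is $U$ if $\ell$ is odd, or if $\ell=2$ and $q(v)q(g)$ is even.

b) If $\ell=2$ and the class of $v$ is in $2A_K$, we may take $K'_0=K_0$.}

Proof. Put $N'=N+\Z_\ell v$. The bilinear form on $N'/\ell N'$ vanishes on the image of $N$, which is a hyperplane. So it has rank at most two. In case a) we have $(v,N)=\Z_\ell$, and $v,g$ span a plane of determinant $4q(v)q(g)-1\equiv-1 \bmod \ell$. In case b) both $(v,N)$ and $v^2$ are even, so the form on $N'/2N'$ is zero. \qed

\subsection{Complements}

Let $\Lambda=\Lambda_0\oplus\Lambda_1(\ell)$, where the $\Lambda_i$ are even unimodular of even rank. We say that $\Lambda$ has {\em type} $(a_0,a_1)\in(\Z/2)^2$, where $a_i=0$ if and only if $\Lambda_i$ is split. Types add in orthogonal sums. A {\em complement} of a lattice $M$ in $\Lambda$ is the orthogonal complement of a primitive embedding of $M$.

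\st{Lemma} {\em Let $P$ have rank $\mu$, and let $L$ be a complement of $M=P(-1)$ in $\Lambda$. Then
\begin{equation}\label{stable}
\Lambda\oplus P\cong L\oplus U^a\oplus U(\ell)^b,\qquad a+b=\mu,
\end{equation}
with $b=0$ if $\Lambda$ is unimodular.}

Proof. Put $K=\Lambda\oplus P$. The diagonal $D=\{(m,m):m\in M\}$ is totally isotropic, and $D^\perp=D\oplus L$. The map $\Lambda^*\to M^*$ is onto, and $\ell\Lambda^*\subset\Lambda$. So $M$ has a basis $m_i$ such that the image of $\Lambda$ in $M^*$ is spanned by the $e_im_i^*$, with $e_i=1$ for $i\le a$ and $e_i=\ell$ for $i>a$. Lift $e_im_i^*$ to $y_i\in\Lambda$, taking $y_i\in\ell\Lambda^*$ for $i>a$. Put $\delta_i=(m_i,m_i)$. For $i>a$ the vectors $y_i,\delta_i$ lie in $\ell K^*$, and $\ell$ divides $q(y_i)$. Hence the vectors
$$y_j'=y_j-\frac{q(y_j)}{e_j}\,\delta_j-\sum_{i<j}\frac{(y_i,y_j)}{e_i}\,\delta_i$$
lie in $K$, and in $\ell K^*$ for $j>a$. They are isotropic and pairwise orthogonal. With the $\delta_j$ they span an orthogonal summand $U^a\oplus U(\ell)^b$ of $K$, whose complement is $D^\perp/D\cong L$. \qed

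For $\Lambda=U^n$ there is the usual converse. Let $L$ be even of rank $2n-\mu$, with the discriminant form of $P$ and determinant $(-1)^{n-\mu}\det P$. Then $M$ and $L$ glue to $U^n$. So the complements of $M$ in $U^n$ are exactly the lattices $L$ with
\begin{equation}\label{split}
L\oplus U^\mu\cong P\oplus U^n .
\end{equation}
Moreover, if $P'\supset P$ is an even overlattice, the subgroup $P'/P\subset A_P\cong A_L$ defines an overlattice of $L$ which is a complement of $P'(-1)$.

\subsection{Codes}

We identify $R$ with its positive definite root lattice. An {\em $\ell$-code} is a subgroup $C$ of the $\ell$-part $A$ of $R^*/R$ whose preimage in $R^*$ is even and has no roots outside $R$. Its elements are called words. When $\ell$ and $C$ are fixed, $P$ denotes this preimage tensored with $\Z_\ell$, and $M=P(-1)$. Thus $A_P=C^\perp/C$.

The class $i$ of $A_n^*/A_n=\Z/(n+1)$ has minimal norm $i(n+1-i)/(n+1)$. The non-zero classes of $D_n$ have minimal norms $1,n/4,n/4$, and those of $E_6$ have minimal norm $4/3$. We shall use the decompositions
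$$A_n=A_{n-1}\oplus\la n(n+1)\ra\ \mbox{ over }\Z_\ell\ \ (\ell\mid n+1),\qquad E_6=D_5\oplus\la12\ra\ \mbox{ over }\Z_3,$$
$$D_n=A_{n-1}\oplus\la4n\ra\ \ (n\mbox{ odd}),\qquad D_4=V\oplus V(2)\quad\mbox{ over }\Z_2 .$$

\st{Lemma} {\em Choose an $\ell$-code for every prime $\ell$. The overlattice of $R$ defined by their sum has no roots outside $R$.}

Proof. Otherwise it contains a root lattice $\tilde R\supsetneq R$, which we take minimal. Then the roots of $R$ form a maximal closed subsystem of full rank in $\tilde R$. By Borel and de Siebenthal [BS] the index of $R$ in $\tilde R$ is a prime $\ell$. So $\tilde R/R$ lies in the $\ell$-code, a contradiction. \qed

We say that $d$ is {\em realized} in a $\Z_\ell$-lattice $\Lambda$ if, for some $\ell$-code, some complement of $M$ in $\Lambda$ contains a vector of square $2d$. For every prime $\ell$ we define
$$\Delta_\ell(R)=\{d\in\N:\ d\mbox{ is realized in the $\Z_\ell$-lattice }U^{11}\}.$$
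By the end of 1.2, only maximal codes are needed to compute this set.

\subsection{From lattices to surfaces}

A K3 surface of Picard number $22$ in characteristic $p$ has a N\'eron--Severi lattice $\Lambda_{p,\sigma}$ with discriminant group $(\Z/p)^{2\sigma}$, where $1\le\sigma\le10$. For $p=2$ its discriminant form is integral. These properties determine the even lattice $\Lambda_{p,\sigma}$ of signature $(1,21)$, and every $\sigma$ occurs ([A1], [RS], [Sh1]).

The determinant is $-p^{2\sigma}$, so $\Lambda_{p,\sigma}\otimes\Z_\ell\cong U^{11}$ for $\ell\ne p$. Over $\Z_p$, Milgram's formula shows that the Jordan component $\Lambda_1$ is non-split. The determinant then shows the same for $\Lambda_0$. So the lattices $\Lambda_{p,\sigma}\otimes\Z_p$ are exactly those of rank $22$ and type $(1,1)$. We call them {\em supersingular}.

\st{Proposition} {\em a) Let $d\in\Delta(R,p)$. Then $d\in\Delta_\ell(R)$ for all primes $\ell\ne p$. If $p>0$ and $\mu=18$, then $d$ is realized over $\Z_p$ in a supersingular lattice or in a unimodular lattice of rank $\le20$.

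b) Let $\mu\le19$ and $d\in\Delta_\ell(R)$ for all primes $\ell\ne p$. Then $d\in\Delta(R,p)$ in each of the following cases:

\quad (i) $p=0$; here $H$ can be taken ample;

\quad (ii) $d$ is realized over $\Z_p$ in a supersingular lattice;

\quad (iii) $p=2$ or $3$, and $d$ is realized over $\Z_p$ in $U^{10}$.}

Proof. a) Let $Y$ be the minimal resolution. By Riemann--Roch, a root in the primitive closure of $R(-1)$ in $NS(Y)$ is, up to sign, a sum of exceptional curves. So this closure is given by codes. For $\ell\ne p$, the Kummer sequence shows that $NS(Y)\otimes\Z_\ell$ is primitive in $H^2(Y,\Z_\ell(1))$. The latter is $U^{11}$, since $Y$ lifts to characteristic zero [D].

Let $p>0$ and $\mu=18$. Then $Y$ has a genus one fibration. If its height is infinite, its Picard number is therefore $22$ [A1]. If its height is a finite number $n$, then $NS(Y)\otimes\Z_p$ is primitive in $H^2(Y,\Z_p(1))$. This lattice spans the slope one summand of crystalline cohomology and is unimodular of rank $22-2n$ [Il, II.5 and II.7.2].

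b) For every prime take the code which realizes $d$. Let $\bar M$ be the overlattice of $R(-1)$ defined by their sum, and put $S=\bar M\oplus\Z h$ with $h^2=2d$. Let $\Lambda$ be the K3 lattice in cases (i) and (iii), and the appropriate $\Lambda_{p,\sigma}$ in case (ii). We have an embedding of $S$ in every $\Lambda\otimes\Z_\ell$. In case (iii) we use $U^{10}\subset U^{11}$ at $p$.

By Hasse--Minkowski, $S$ embeds in $\Lambda\otimes\Q$. By Witt's theorem, this embedding differs from each local one by an isometry of $\Lambda\otimes\Q_\ell$. For almost all $\ell$, the lattice $S\otimes\Z_\ell$ is unimodular and lies in $\Lambda\otimes\Z_\ell$. At the other primes, and at $p$, move $\Lambda\otimes\Z_\ell$ by that isometry. The new lattice is in the genus of $\Lambda$, hence isometric to it. So we may assume that $S\subset\Lambda$, that $\bar M$ is primitive, and that the embedding at $p$ is the given one.

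Next we find a projective K3 surface $Y$ with $S\subset NS(Y)$ and $\bar M$ primitive. In case (i), surjectivity of the period map gives one for which $NS(Y)$ is the primitive closure of $S$. In case (ii) take $NS(Y)=\Lambda$. Case (iii) is done in 1.5.

Choose a rational class $h'\in\bar M^\perp$ near $h$ which is orthogonal to no root outside $\bar M$. The walls are locally finite, so we may assume that every closed Weyl chamber containing $h'$ contains $h$. After reflections and a change of sign, both classes are nef. A multiple of $h'$ contracts a configuration of curves whose type is $R$, by the lemma in 1.3. The singularities are rational, so $h$ descends to a line bundle $H$. In case (i) we have $h'\in\Q h$, and $H$ is ample. \qed

\subsection{Surfaces of Picard number twenty}

In case (iii) the lattice $S^\perp$ has signature $(2,19-\mu)$, and over $\Z_p$ it contains $U$. Approximate a basis of this $U$ by two vectors of $S^\perp$, and add a high power of $p$ times a basis of a positive definite plane. The primitive closure $T$ of the span is positive definite, and $T\otimes\Z_p\cong U$. Since $S\subset T^\perp$, the next lemma completes the proof in 1.4.

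\st{Lemma} {\em Let $p=2$ or $3$. Let $T$ be a primitive positive definite plane in the K3 lattice with $T\otimes\Z_p\cong U$. Then $T^\perp$ embeds primitively in the N\'eron--Severi lattice of a K3 surface over $\bar\F_p$.}

Proof. By [SI] and [In] (see also [Sh2]), a complex K3 surface with transcendental lattice $T$ has an equation
\begin{equation}\label{inose}
y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1),
\end{equation}
$$\alpha^3=\frac{j_1j_2}{1728^2},\qquad \beta^2=\Big(1-\frac{j_1}{1728}\Big)\Big(1-\frac{j_2}{1728}\Big).$$
Here $j_1,j_2$ are the invariants of elliptic curves with complex multiplication by orders in $\Q(\sqrt{-\det T})$. The choice of the roots $\alpha,\beta$ is irrelevant. The prime $p$ splits in this field, so both curves have ordinary reduction by Deuring's theorem. As $j=0$ is supersingular in characteristics $2$ and $3$, the $j_i$ are units in a finite extension of $\Z_p$.

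Since $p$ divides $432$, there are, after a further extension, a unit $c$ and an integer $b$ with
$$c^2j_1j_2=1,\qquad b+432b^2=(1728-j_1-j_2)c^2 .$$
Consider
\begin{equation}\label{model}
y^2+txy=x^3+ct^5+bt^6+ct^7 .
\end{equation}
In characteristic zero its short form is $y^2=x^3-\frac1{48}t^4x+ct^5+(b+\frac1{864})t^6+ct^7$. Rescaling gives (\ref{inose}) with $\alpha^3=1/(144^3c^2)$ and $\beta=-(1+864b)/(1728c)$, and these are the required values.

In characteristic $p$, equation (\ref{model}) has discriminant $-t^{11}(c+bt+ct^2)$. As a form of degree $24$ it has no zero of order $\ge12$. So the reduced equation is minimal everywhere, and it defines a K3 surface with rational double points. After a finite base change the family has a simultaneous resolution [A2]. Specialization embeds $T^\perp$ in the N\'eron--Severi lattice of the special fibre. The cokernel has no torsion prime to $p$, by smooth proper base change. It has no $p$-torsion because $T^\perp\otimes\Z_p$ is unimodular. \qed

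\section{The local conditions}

From now on $\mu\le18$, unless stated otherwise. So complements in lattices of rank $22$ have rank at least four.

\subsection{Values of quadratic forms}

\st{Lemma A} {\em Let $\ell$ be odd, and let $L=L_0\oplus L_1(\ell)\oplus L_2(\ell^2)$ with $\rk L\ge4$ and $\rk L_2\le1$. Then $L$ is universal, except in three cases:

1) $L_0=0$. Then $q(L)=\ell\Z_\ell$.

2) $L_0=\la u\ra$. Then $q$ misses exactly the $d$ for which $2d/u$ is a non-square unit.

3) $L_0=V$, $L_1=\la u\ra$ and $\rk L_2=1$. Then $q$ misses exactly the $d$ for which $2d/\ell u$ is a non-square unit.}

Proof. A unimodular lattice of rank $\ge2$ represents all units, and one of rank $\ge3$ contains $U$. So $L$ is universal if $\rk L_0\ge3$, if $L_0=U$, or if $L_0$ and $L_1$ both have rank $\ge2$. This leaves the three cases. In each of them the vectors with $\ell\mid q(x)$ form the lattice $L'(\ell)$, where $L'=L_1\oplus(L_0\oplus L_2)(\ell)$. In cases 1) and 2) the lattice $L'$ is universal, by what was just said. In case 3) it falls under case 2). \qed

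\st{Lemma B} {\em Let $L$ be an even $\Z_2$-lattice with $\rk L\ge4$ and $|4A_L|\le2$. Then $q(L)$ is a union of residue classes modulo $4$.}

Proof. The form $q$ is an orthogonal sum of pieces $2^icx^2$, with $c$ odd, and $2^iE(x,y)$, with $E=xy$ or $x^2+xy+y^2$. The {\em level} $i$ of each piece is at most $2$. A form $E$ takes all odd values. By Hensel's lemma,

\smallskip
$(*)$ \ if some coordinate of level $0$ of $x$ is odd, then $q(x)+8\Z_2\subset q(L)$.
\smallskip

{\em Step 1: If all levels are $\le1$ and level $0$ occurs, then $L$ is universal.}

We first represent the odd numbers. This is clear if some piece of level $0$ is binary. Otherwise $q=cx^2+q'$, and by $(*)$ it suffices that $q'$ takes all even residues modulo $8$. If $q'$ has pieces of both levels, one of level $1$ takes a value $\equiv2 \bmod 4$, and one of level $0$ takes the residues $0$ and $4$. If all pieces have level $0$, two coefficients of $q'$ are congruent modulo $4$. Their sum is $\equiv2 \bmod 4$, and a third piece takes the residues $0$ and $4$. If all pieces of $q'$ have level $1$, then $q'/2$ contains three unary pieces of level $0$, or a binary piece and one more. Either way $q'/2$ takes all residues modulo $4$.

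Now consider even numbers. If both levels occur, doubling the coordinates of level $0$ turns $q$ into $2q''$, where $q''$ again has both levels. We conclude by induction on the valuation. If only level $0$ occurs, it suffices to represent the numbers $\equiv2 \bmod 4$. With a binary piece, these are sums of two odd values. Without one, we have just found the residues $2$ and $6$ modulo $8$, and $(*)$ applies.

{\em Step 2: The general case.} Double the coordinates of level $0$. If level $1$ occurs, $q$ becomes twice a form as in step 1, so $2\Z_2\subset q(L)$. Otherwise it becomes four times such a form, so $4\Z_2\subset q(L)$. Let $n\equiv q(x) \bmod 4$ be a number not yet covered. Then some coordinate of level $0$ of $x$ is odd. By step 1 we may assume that there is a piece of level $2$. Changing $x$ in that piece gives $q(x)\equiv n \bmod 8$, and $(*)$ applies. \qed

For odd $\ell$, equation (\ref{split}) describes the complement $L$ of $M$ in $U^{11}$ as follows. We have $L_i\cong P_i$ for $i\ge1$, and $L_0$ has rank and determinant
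\begin{equation}\label{re}
r=22-\mu-\lambda(P),\qquad \varepsilon=(-1)^{\mu+1}\det P_0 .
\end{equation}
The complement exists if and only if $r>0$, or $r=0$ and $\varepsilon$ is a square.

\subsection{The primes $\ell\ge5$}

\st{Proposition} {\em Let $\ell\ge5$. Then $\Delta_\ell(R)=\N$, unless $\ell=5$ and $R=3A_4+R'$, where $R'$ has rank $6$ and no component $A_4$. In that case}
$$\Delta_5(R)=\{d:\ d\not\equiv\pm\det R' \bmod 5\}.$$

Proof. Here $A=(\Z/\ell)^s$, where $s$ counts the components $A_n$ with $\ell\mid n+1$. By Lemma A, any code with $r\ge2$ gives a universal complement. If $s\le2$, take the zero code. If the components counted by $s$ are $3A_6$, $A_9+2A_4$ or $4A_4$, take the code generated by $(1,2,3)$, $(2,2,2)$ or $(1,1,2,2)$. Its non-zero words have minimal norm $4$, and $\lambda(P)\le2$.

There remains $3A_4$. All its classes have minimal norm $<4$, so the only code is zero, and $r=19-\mu$. For $\mu=18$ we get $\varepsilon=-4^3\det R'\equiv\det R' \bmod 5$, and case 2) of Lemma A applies. \qed

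\subsection{The prime $3$}

Give a component $A_{3j-1}$ the {\em weight} $j$, and a component $E_6$ the weight $2$. Let $s$ be the number of these components, and $a$ the number of those of type $A$. Let $R'$ be the sum of the remaining components, and $\delta$ the part of $\det R$ prime to $3$.

Put $\kappa=3$ for $R=9A_2$. Otherwise put $\kappa=2$ if the components of $R$ include $8A_2$, $A_5+6A_2$, $E_6+6A_2$ or $2A_5+4A_2$. Otherwise put $\kappa=1$ if some components have total weight $6$, and $\kappa=0$ if not. Finally let
$$r=22-\mu-s+2\kappa,\qquad \varepsilon=(-1)^{\mu+1+a+\kappa}\det R'\in\F_3^* .$$

\st{Proposition} {\em The set $\Delta_3(R)$ is given by}
$$\begin{array}{ll}
\emptyset & \mbox{if } r<0,\mbox{ or if } r=0,\ \varepsilon=-1,\\
d\equiv0 \bmod 3 & \mbox{if } r=0,\ \varepsilon=1,\\
d\not\equiv\varepsilon \bmod 3 & \mbox{if } r=1,\\
d\not\equiv3\delta \bmod 9\quad & \mbox{if } r=2,\ \varepsilon=1,\ \mu=18 \mbox{ and $A_8$ is a component},\\
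d\not\equiv6 \bmod 9 & \mbox{if } R=2A_8+A_2,\\
\N & \mbox{in all other cases.}
\end{array}$$

Proof. A class of order three whose support has total weight $w$ has minimal norm $2w/3$. The total weight of $R$ is at most $9$, with equality only for $9A_2$. So words of order three have weight $6$ or $9$.

Assume first that $R$ has no $A_{17}$ and at most one $A_8$. The non-zero elements of $3A$ have weight $3$. Hence $C\cap3A=0$, and $C$ is an $\F_3$-space, say of dimension $j$. Averaging the weights of its words shows that its support has weight at least $9-3^{2-j}$. So $j\ge3$ requires $R=9A_2$. For $9A_2$ the affine functions on $\F_3^2$ give $j=3$, and the Griesmer bound excludes $j=4$. If $j=2$ and the support has weight $8$, all non-zero words have weight $6$. The zero sets of the four lines in $C$ then divide the support into four blocks of weight $2$. Conversely the ternary $[4,2,3]$-code on four such blocks is a code. Four such blocks of total rank $\le18$ form one of the sums listed above. Thus $\kappa$ is the largest dimension of a code.

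The lemma in 1.1 gives $P_0\cong R_0\oplus U^j$, and $\det R_0\equiv(-1)^a\det R' \bmod 3$. From $C\cap3A=0$ we get $C^\perp+A[3]=A$, where $A[3]$ is the $3$-torsion subgroup. So $3A_P\cong3A$, and if $A_8$ occurs, $A_P$ has an element of norm $\equiv8/9 \bmod \frac13\Z_3$. Hence $P_2=\la-1\ra$ if $A_8$ occurs, and $P_2=0$ otherwise. The Witt class of $P_1$ is that of $R_1$. So $P$ depends only on $j$, and by 1.2 we need only consider $j=\kappa$.

Now $r$ and $\varepsilon$ are those of (\ref{re}), and Lemma A gives the result. In its third case $L=V\oplus\la3u\ra\oplus\la-9\ra$. Comparing determinants gives $u\equiv\delta \bmod 3$, so the missing $d$ are those with $2d\equiv-3\delta \bmod 9$.

If $A_{17}$ occurs, the zero code gives $\rk L_0\ge3$. If $2A_8$ occurs, the word $(3,3)$ replaces $\la72\ra\oplus\la72\ra$ by $\la16\ra\oplus\la144\ra$. This gives $\rk L_0\ge3$ unless $R=2A_8+A_2$. For that configuration no class of order $9$ has integral norm, so our code is the only maximal one up to symmetry. It gives $L=V\oplus\la6\ra\oplus\la144\ra$, which misses exactly $d\equiv6 \bmod 9$. \qed

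\subsection{The prime $2$}

For a $2$-code, the number $r=22-\mu-\lambda(P)$ is even. Put
$$w(P)=\{2x^2 \bmod 4:\ x\in A_P,\ 2x=0\}\subset\Z/4,$$
and define
$$W(P)=\left\{\begin{array}{ll}
\emptyset & \mbox{if $r<0$, or if $r=0$, $P_1$ is even and $P_0$ is non-split},\\
w(P) & \mbox{in the other cases with } r=0,\\
\{0,1,3\} & \mbox{if $r=2$, $w(P)=\{0\}$ and $P_0$ is non-split},\\
\Z/4 & \mbox{otherwise.}
\end{array}\right.$$

\st{Proposition} {\em If $R$ has a component $A_{15}$ or two components $A_7$, then $\Delta_2(R)=\N$. Otherwise $d\in\Delta_2(R)$ if and only if $d \bmod 4$ lies in $W(P)$ for some $2$-code.}

Proof. Write $P=P_0\oplus N$. By 1.1, equation (\ref{split}) with $n=11$ has no solution in the cases with $W(P)=\emptyset$. In all other cases it has a solution $L_0\oplus N$, for a suitable Jordan decomposition of $P$.

Let $L=L_0\oplus N'$ be any solution. Then $\rk L_0=r$. The map $x\mapsto x/2$ sends $N'$ onto the $2$-torsion of $A_L\cong A_P$, so $q(N') \bmod 4$ equals $w(P)$. Modulo $4$, the plane $U$ takes all values and $V$ takes the values $0,1,3$. Hence $q(L) \bmod 4$ equals $W(P)$. If $|4A_P|\le2$, Lemma B shows that $q(L)$ is the full preimage of $W(P)$. This condition holds for all codes unless $A_{15}$ or $2A_7$ occurs, because $4A_P$ is a subquotient of $4A$.

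Let $R=A_{15}+R'$ or $2A_7+R'$, and take the code generated by $8$ or $(4,4)$. Then $A_P$ is the orthogonal sum of the $2$-part of $A_{R'}$ and of $\Z/4$ or $(\Z/4)^2$. In the second case the classes $(1,\pm1)$, of norm $7/4$, are orthogonal generators. So $4A_P=0$, $2\in w(P)$, and $r=6-\rk R'-\lambda(R')$. Apart from $R'=D_4$ and $R'=4A_1$, either $r\ge2$, or $r=0$ and $R'$ has a component $A_1$. Then $W(P)=\Z/4$.

In the two remaining cases, take the code generated by $(2,2,y)$, where $y$ is a class of $R'$ of norm $1$. By 1.1 this raises $r$ by two. The class $(2,-2)$ still gives $2\in w(P)$, and for $R'=4A_1$ a summand $A_1$ is left. Again $W(P)=\Z/4$. \qed

Together with 1.4, the propositions in 2.2--2.4 prove part a) of the theorem. Each non-empty $\Delta_\ell(R)$ contains the residue class of $0$, which gives the statement on degree $360$.

\subsection{The period}

The propositions give the following sets $\Delta(R,0)$:
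$$\begin{array}{ll@{\qquad}ll}
9A_2: & d\not\equiv2 \bmod 3, & E_6+3A_4: & d\not\equiv\pm2 \bmod 5,\\
E_6+A_8+D_4: & d\not\equiv3 \bmod 9, & D_5+A_4+3A_3: & d\not\equiv1 \bmod 4 .
\end{array}$$
The first is Barth's theorem. In the last, the only non-zero $2$-code is generated by $(2,2,2,2)$. It has $r=0$ and $w(P)=\{0,2,3\}$, since the classes $(\pm1,\pm1,\pm1,\pm1)$ have norm $7/2$. So $180$ is the least common period. The bound on $\mu$ is optimal too:

\st{Proposition} {\em If $\mu=19$, then $\Delta(R,0)$ is either empty or not periodic.}

Proof. The set is closed under multiplication by squares. If it is non-empty of period $n$, it therefore contains all multiples of $n$. The orthogonal complement of $R(-1)$ in the rational K3 lattice is a positive definite ternary space, which by Witt's theorem depends only on $R$. By Hilbert reciprocity it is anisotropic over some $\Q_\ell$, and there it misses a square class. That class contains positive multiples of $2n$, a contradiction. \qed

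\section{The characteristic}

By 1.4 and section 2, part b) of the theorem follows from two statements about $\Z_p$-lattices:
\begin{itemize}
\item Every $d\in\Delta_p^*(R)$ is realized in a supersingular lattice or, if $p\le3$, in $U^{10}$.
\item For the configurations in the table, no other $d$ is realized in a supersingular lattice or in a unimodular lattice of rank $\le20$.
\end{itemize}
In this section all codes are $p$-codes.

\subsection{Odd characteristic}

Write $\sim$ for Witt equivalence. Suppose that $P=P_0\oplus P_1(p)\oplus P_2(p^2)$ with $\rk P_2\le1$. Then the complements of $M$ in supersingular lattices are exactly the lattices of rank $22-\mu$ of the form
\begin{equation}\label{ss}
L=L_0\oplus L_1(p)\oplus P_2(p^2),\qquad L_0\sim P_0\oplus V,\quad L_1\sim P_1\oplus V .
\end{equation}
Indeed, (\ref{stable}) shows that this is necessary. Conversely, glue $P_2(-p^2)$ and $P_2(p^2)$ to $U$, if they are non-zero, and leave the rest of $M\oplus L$ unchanged.

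\st{Proposition} {\em Part b) of the theorem holds for odd $p$.}

Proof. For $p\ge5$ take the zero code, and for $p=3$ a code of dimension $\kappa$. By 2.3 we have $\rk P_2=1$ if $p=3$ and $A_8$ occurs, and $P_2=0$ otherwise. In (\ref{ss}) we may give $L_0$ and $L_1$ any positive ranks of the right parity and the right sum. If this sum is at least $4$, take $\rk L_1\in\{1,2\}$. Then $L$ is universal by Lemma A.

There remains the case where $p=3$, $\mu=18$ and $A_8$ occurs, so that $\rk L_0+\rk L_1=3$. The Witt group of $\F_3$ is $\Z/4$, with $\la\pm1\ra=\pm1$ and $V=2$.

If $P_1=0$, then $P_0\sim\la u\ra$ for some $u$. We have the complement $\la-u\ra\oplus V(3)\oplus P_2(9)$ in a supersingular lattice, and $\la u\ra\oplus P_2(9)$ in $U^{10}$. By Lemma A the second represents all that the first misses.

Let $P_1=\la u\ra$. If $P_0$ is non-split, we can take $L_0=U$. If it is split, we have the complement $V\oplus\la-3u\ra\oplus P_2(9)$ in a supersingular lattice, and $\la3u\ra\oplus P_2(9)$ in $U^{10}$. Again every $d$ is realized.

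Let $\rk P_1\ge2$. Then there is only one $A_8$, and $\rk P_1=s-1-2\kappa$. The other components of positive weight have total rank $\le10$, so they are $2A_2$, $2A_5$, $4A_2$ or $5A_2$. In the first two cases $P_1=V$, and we can take $L_1=0$ and $\rk L_0=3$.

The last two cases are those of the table. For all their codes $\lambda(P)\ge3$, so $M$ is not primitive in a unimodular lattice of rank $\le20$. Also $P_0\sim R_0$, $P_1\sim R_1$ and $P_2=\la-1\ra$. So (\ref{ss}) has only one solution:
$$\begin{array}{llll}
A_8+4A_2+2A_1: & R_0\sim\la-1\ra, & R_1\sim0, & L=\la1\ra\oplus V(3)\oplus\la-9\ra,\\
A_8+5A_2: & R_0\sim0, & R_1\sim\la-1\ra, & L=V\oplus\la3\ra\oplus\la-9\ra .
\end{array}$$
By Lemma A these lattices miss exactly $d\equiv1 \bmod 3$ and $d\equiv3 \bmod 9$, respectively. \qed

\subsection{Characteristic two}

Put $t(P)=\sum_{i\ge2}\rk P_i$, the minimal number of generators of $2A_P$. Call a component {\em odd dihedral} if it is $D_n$ with $n$ odd, including $D_3=A_3$. Call $R$ {\em critical} if it has exactly four odd dihedral components. Since $\mu\le18$, the discriminant groups of its other components then have no elements of order four.

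Let $R$ be critical. Then $2A=(\Z/2)^4$, and the minimal norm of an element of $2A$ is the number of its non-zero coordinates. So $C\cap2A$ is zero or generated by $w_0=(2,2,2,2)$. From $C^\perp+A[2]=(C\cap2A)^\perp$ we obtain two cases.
\begin{itemize}
\item[I.] $w_0\notin C$. Then $2C^\perp=2A$. Some element of $C^\perp$ has exactly one odd coordinate among the four dihedral ones. So $P_2$ is odd of rank $4$.
\item[II.] $w_0\in C$. Then the number of odd coordinates among these four is even for every element of $C^\perp$. The group $2C^\perp$ has order $8$ and contains $w_0$. So $P_2$ is even of rank $2$.
\end{itemize}

\st{Lemma} {\em If $R$ is not critical, it has a code for which $t(P)\le3$, $|4A_P|\le2$, and $P_2$ is odd or zero.}

Proof. If $A_{15}$ or $2A_7$ occurs, take the word $8$ or $(4,4)$, as in 2.4. Otherwise $|4A|\le2$, and if $t(R)\le3$ we take the zero code. If $t(R)\ge4$, the components contributing to it are $A_7$ and three odd dihedral ones, or five odd dihedral ones, or $6A_3$.

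In the first case take the word $(4,2,2,0)$. Then $|2A_P|=8$, and the last component makes $P_2$ odd. In the second case take $(2,2,2,2,0)$, which gives $\rk P_2=3$. In the third take $(2,2,2,2,0,0)$ and $(0,0,2,2,2,2)$. Then $|2A_P|=4$, and the class $(1,0,1,0,1,0)\in C^\perp$ has norm $9/4$. \qed

We now embed $M$ block by block. A {\em block} is a lattice $\la2c\ra$, $\la4c\ra$ or $\la8c\ra$ with $c$ odd, or $E(4)$ with $E=U$ or $V$. Each block embeds primitively in a lattice of twice its rank:
$$\la2c\ra\subset U\mbox{ or }V,\qquad \la4c\ra\subset U(2)\mbox{ or }V(2),\qquad \la8c\ra\subset U,\qquad E(4)\subset U^2 .$$
The complement is a block of the same kind. For $\la2c\ra$ it is $\la2c'\ra$ with $c'\equiv-c \bmod 4$. A block $\la2c\ra$ lets us choose the first entry of the type of the ambient lattice, and a block $\la4c\ra$ lets us choose the second.

\st{Proposition} {\em Unless $R$ is critical of rank $18$, there is a code for which $M$ has a universal complement in a supersingular lattice.}

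Proof. Take the code of the lemma or, if $R$ is critical, the code generated by $w_0$. By 1.1, $M$ is the sum of a lattice $M'$ having a type and of blocks. At most two blocks are of kind $\la2c\ra$, and at most one is of kind $\la8c\ra$. If $R$ is not critical, no block $E(4)$ is needed. If $R$ is critical, there is one block $E(4)$, and all others are of kind $\la2c\ra$.

The total rank $j$ of the blocks satisfies $j\le5$ and $j\equiv\mu \bmod 2$. So $f=22-\mu-j$ is even and non-negative. Let $\Lambda$ be the sum of $M'$, of the lattices containing the blocks, and of a lattice $F$ of rank $f$. We must make its type $(1,1)$. By Lemma B it then suffices that the complement $L$ takes all values modulo $4$.

If $f\ge4$, take $F=F_0\oplus F_1(2)$ with $\rk F_1=2$. It can have any type, and it takes all values modulo $4$.

If $f=2$, then $j=20-\mu\ge2$, and $j\ge3$ in the critical case. So there is a block $\la4c\ra$ or $\la2c\ra$. In the first case take $F=U$ or $V$, and in the second $F=U(2)$ or $V(2)$. Every type can be reached. The sum of $F$ and the complement of the block takes all values modulo $4$.

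If $f=0$, then $j=22-\mu\ge4$. A critical $R$ would have $j\le4$ and hence $\mu=18$, which is excluded. So both kinds $\la2c\ra$ and $\la4c\ra$ occur. Every type can be reached, and the complements of two such blocks together take all values modulo $4$. \qed

\subsection{The critical configurations of rank $18$}

There are $24$ of these. They are the $21$ configurations in the table, together with
\begin{equation}\label{three}
E_6+4A_3,\qquad 4A_3+3A_2,\qquad A_5+4A_3+A_1 .
\end{equation}

For an even $\Z_2$-lattice $K$ define $\gamma(K)\in\Z/8$ by
$$\sum_{x\in A_K}e^{\pi i x^2}=|A_K|^{1/2}e^{\pi i\gamma(K)/4}.$$
This invariant is additive and does not change in even overlattices. It equals $\pm1$ for $\la2c\ra$ with $c\equiv\pm1 \bmod 4$. It equals $4$ for $V(2)$, and $0$ for $U(2)$ and $E(4)$. It equals $n$ for $D_n$, $1$ for $A_1$, $-1$ for $A_5$, and $0$ for components of odd determinant.

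Put $\gamma=\gamma(R)$. In the six rows of the table with $p=2$ its values are $2,6,4,0,0,0$. For the configurations (\ref{three}) it is $4$.

Call a code {\em special} if $P_1$ is even and $P_0$ is non-split.

\st{Lemma} {\em The configurations (\ref{three}) and those in the row ``$d$ even'' have special codes not containing $w_0$. The four configurations
$$A_6+4A_3,\quad A_4+4A_3+A_2,\quad D_7+3A_3+A_2,\quad D_4+4A_3+A_2$$
have no special code.}

Proof. Over $\Z_2$ the lattices $A_2,A_4,E_6$ are non-split, and $A_6$ is split. By the decompositions in 1.3, $R_0$ is non-split for the first six configurations and split for the last four.

For $E_6+4A_3$, $4A_3+3A_2$ and $2D_5+2A_3+A_2$, the zero code is special. For $4A_3+A_2+4A_1$, $D_5+3A_3+A_2+2A_1$ and $A_5+4A_3+A_1$, take the word of order two with support
$$2A_3+4A_1,\qquad D_5+2A_3+2A_1,\qquad A_5+4A_3+A_1,$$
respectively. Its minimal norm is $4,4,6$. Represent it by half the sum of the generators of the corresponding rank one summands in 1.3. This vector $v$ has $q(v)=4,6,10$. So $P_0=R_0\oplus U$ by 1.1. If $x\in C^\perp$ and $2x\in C$, then $2x=0$, and $x$ is non-zero on an even number of the components $A_1,A_5$. Thus $x^2$ is integral, and $P_1$ is even.

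Now take any code of one of the last four configurations. If $2x\in C$, the four odd dihedral coordinates of $x$ have the same parity, and so $x^2$ is integral. Hence $P_1$ is even for every code. Pass from $R$ to $P$ in steps of index two. In each step $q$ is even on the summand $N$ of the lemma in 1.1. So the unimodular part stays the same or gains a summand $U$, and it remains split. \qed

\st{Proposition} {\em Part b) of the theorem holds for $p=2$ and these $24$ configurations.}

Proof. {\em Supersingular lattices: restrictions.} Let $L$ be a complement. By (\ref{stable}), $L_2$ has the rank and parity of $P_2$, and $L_i=0$ for $i\ge3$. Also $L_1$ has the parity of $P_1$, and $\gamma(L)=\gamma+4$. If $L_1$ is even and $L_0$ is split, the code is special.

In case I we get $L=L_2(4)$. So the code is special, and $q(L)=2\Z_2$ by Lemma B. In case II we get $L=B\oplus E(4)$, with the following possibilities:
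$$\begin{array}{l|c|l|l}
B & \gamma & q(L) \bmod 4 & \mbox{code}\\ \hline
\la2c\ra\oplus\la2c'\ra,\ \ c\equiv c'\equiv3 \bmod 4 & 2 & 0,2,3 & \\
\la2c\ra\oplus\la2c'\ra,\ \ c\equiv c'\equiv1 \bmod 4 & 6 & 0,1,2 & \\
\la2c\ra\oplus\la2c'\ra,\ \ c\not\equiv c' \bmod 4 & 4 & 0,1,3 & \\
V & 4 & 0,1,3 & \\
U & 4 & 0,1,2,3 & \mbox{special}\\
U(2) & 4 & 0,2 & \mbox{special}\\
V(2) & 0 & 0,2 & \mbox{special}
\end{array}$$
With the lemma, this shows that only numbers in $\Delta_2^*(R)$ are realized. By Lemma B, whenever one of these complements exists, it represents the full residue classes shown.

{\em Supersingular lattices: existence.} For a special code not containing $w_0$, the lattice $M$ is the sum of four blocks $\la4c\ra$ and a lattice of type $(1,0)$ or $(1,1)$. So it embeds primitively in a supersingular lattice, and all even $d$ are realized. This applies to the first six configurations of the lemma.

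Next take the code generated by $w_0$. If $\gamma=\pm2$, then
$$M=M'\oplus\la2c\ra\oplus\la2c'\ra\oplus E(4),\qquad c\equiv c' \bmod 4,$$
where $M'$ has a type. We claim that $\la2c\ra\oplus\la2c'\ra$ embeds primitively in rank four lattices of all four types. Let $K=U$ or $V$. The embedding in $K\oplus U$ is blockwise. For $K\oplus V(2)$, take $x\in K$ with $q(x)=c$, and a generator $y$ of $x^\perp\subset K$. Then $c'-q(y)\equiv c'+c\equiv2 \bmod 4$, so this number is $q(z)$ for a primitive $z\in V(2)$. The vectors $x$ and $y+z$ give the embedding. Hence a complement exists, and it belongs to the first or second row.

If $\gamma=4$, then either $M=M'\oplus E(4)$, or $M$ is as above with $c\not\equiv c' \bmod 4$. In both cases $\gamma(M')=4$, so the type of $M'$ has second entry $1$. Adjust the first entry with an extra summand $U$ or $V$ in the first case, and with the block $\la2c\ra$ in the second. The complement represents all $d\not\equiv2 \bmod 4$.

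So all of $\Delta_2^*(R)$ is realized in supersingular lattices, except for $D_7+3A_3+A_2$.

{\em Unimodular lattices of rank $\le20$.} A complement $L$ has rank $\le2$, and $A_L\cong A_P$ as bilinear forms. This forces case II, with $A_P=(\Z/4)^2$ and $L=E(4)$. So $4\mid d$. These $d$ lie in $\Delta_2^*(R)$, except possibly in the last two rows of the table.

For $D_4+4A_3+A_2$, every possible word of order two other than $w_0$ has support $D_4+3A_3$. Its sum with $w_0$ contains a root. So $C$ is cyclic of order $\le4$, and $|A_P|\ge4^5/4^2>16$. No $d$ is realized.

For $D_7+3A_3+A_2$, the code must have order four. So up to signs it is generated by $(1,1,1,1)$, which has minimal norm $4$ and does generate a code. An element of order four in $A_P$ has exactly two odd coordinates, hence norm $\equiv\frac12 \bmod \Z_2$. Therefore $P_2=V$ and $L=V(4)$. Conversely $P_1=0$, and $P_0$ is split by the lemma. So $P\cong U^8\oplus V(4)$, and by (\ref{split}) the lattice $V(4)$ is a complement of $M$ in $U^{10}$. The non-zero values of $4(x^2+xy+y^2)$ on $\Z_2^2$ are exactly the numbers of even valuation $\ge2$. \qed

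This completes the proof of the theorem.

\section{Appendix: Quartic surfaces with nine cusps}

Let $R=9A_2$. For $p\ne3$ the theorem gives $\Delta(R,p)=\{d:d\not\equiv2 \bmod 3\}$. Here $H$ is automatically ample, because the surface is a finite quotient of an abelian surface ([B], [KS]). For $p=3$ the theorem gives $\Delta(R,3)=\N$.

\st{Claim} {\em A quartic surface with nine cusps and no other singularities exists if and only if $p=3$. In characteristic three, every degree $\equiv4 \bmod 6$ occurs with $H$ ample.}

Proof. Only existence remains to be shown. Following the use of inseparable triple covers in [SZ], consider
$$x_0x_3^3=x_1^4+x_2^4+x_0^2(x_1^2+x_2^2).$$
On $x_0=0$ the partial derivatives include $\pm x_1^3,\pm x_2^3,\pm x_3^3$, so there is no singular point. On $x_0=1$ the equation reads $x_3^3=f(x_1,x_2)$, with $\partial_if=x_i^3-x_i$. So $f$ has nine critical points, all non-degenerate, and each gives a cusp.

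For the second statement, use $\Lambda_{3,6}\cong R(-1)\oplus L$, where $L=U(3)\oplus A_2(-1)$. For $d\equiv2 \bmod 3$, let $h\in L$ be the sum of $(1,(d+1)/3)\in U(3)$ and a root of $A_2(-1)$. Then $h^2=2d$. Modulo $3$ the form on $L$ has rank one and $h^2\ne0$. So all vectors of $L$ orthogonal to $h$ have square divisible by $3$. The roots orthogonal to $h$ are therefore those of $R(-1)$, and in 1.4 we can take $h'=h$. \qed

\st{Claim} {\em In characteristic three, no K3 surface with nine cusps and no other singularities has an ample line bundle of degree two.}

Proof. By 2.3 every $3$-code has $\lambda(P)\ge3$. So the resolution has Picard number $22$, as in 1.4. Let $h$ be a class of square $2$ orthogonal to the exceptional curves, and let $T$ be the orthogonal complement of $h$ and these curves. It is even and definite of rank three. By (\ref{stable}), its discriminant group is $\Z/2\oplus(\Z/3)^j$ with $j\le3$.

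Hermite's bound says that the minimum $m$ of a definite ternary lattice satisfies $m^3\le2|\det|$. If $j=3$, then $T(1/3)$ is even with $|\det|=2$, which is impossible. So $j\le2$ and $m^3\le36$. Hence $T$ contains a root, and $h$ is not ample on the singular surface. \qed

\section{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[A1] Artin, M.: Supersingular K3 surfaces. Ann. Sci. \'Ec. Norm. Sup. 7, 543--567 (1974)

[A2] Artin, M.: Algebraic construction of Brieskorn's resolutions. J. Algebra 29, 330--348 (1974)

[B] Barth, W.: On the classification of K3 surfaces with nine cusps. In: Complex Analysis and Algebraic Geometry, de Gruyter, 41--59 (2000); arXiv:math/9805082

[BS] Borel, A., de Siebenthal, J.: Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos. Comment. Math. Helv. 23, 200--221 (1949)

[C] Catanese, F., et al.: Varieties of nodal surfaces, coding theory and discriminants of cubic hypersurfaces. arXiv:2206.05492

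[CS] Conway, J.H., Sloane, N.J.A.: Sphere Packings, Lattices and Groups. Third edition, Springer (1999)

[D] Deligne, P.: Rel\`evement des surfaces K3 en caract\'eristique nulle. Lecture Notes in Math. 868, 58--79 (1981)

[G] G\"une\c s Akta\c s, \c C.: Classification of projective models of K3-surfaces. arXiv:2610.16408

[GPP] Garbagnati, A., Penegini, M., Perego, A.: Singular symplectic surfaces. arXiv:2407.21173

[Il] Illusie, L.: Complexe de de Rham--Witt et cohomologie cristalline. Ann. Sci. \'Ec. Norm. Sup. 12, 501--661 (1979)

[In] Inose, H.: Defining equations of singular K3 surfaces and a notion of isogeny. Proc. Int. Symp. Algebraic Geometry (Kyoto 1977), 495--502 (1978)

[KS] Katsura, T., Sch\"utt, M.: K3 surfaces with 9 cusps in characteristic $p$. arXiv:1902.01579

[M] Matsumoto, Y.: On good reduction of some K3 surfaces related to abelian surfaces. arXiv:1202.2421

[N] Nikulin, V.V.: Integral symmetric bilinear forms and some of their applications. Math. USSR Izv. 14, 103--167 (1980)

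[R] Roulleau, X.: Number of Kummer structures and moduli spaces of generalized Kummer surfaces. arXiv:2106.05541

[RS] Rudakov, A.N., Shafarevich, I.R.: Surfaces of type K3 over fields of finite characteristic. J. Soviet Math. 22, 1476--1533 (1983)

[S] Shimada, I.: On normal K3 surfaces. Michigan Math. J. 55, 395--416 (2007)

[Sh1] Shioda, T.: Supersingular K3 surfaces. Lecture Notes in Math. 732, 564--591 (1979)

[Sh2] Shioda, T.: Kummer sandwich theorem of certain elliptic K3 surfaces. Proc. Japan Acad. Ser. A 82, 137--140 (2006)

[SI] Shioda, T., Inose, H.: On singular K3 surfaces. In: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 119--136 (1977)

[SZ] Shimada, I., Zhang, D.-Q.: K3 surfaces with ten cusps. arXiv:math/0411425

[U] Urabe, T.: Elementary transformations of Dynkin graphs and singularities on quartic surfaces. Invent. Math. 87, 549--572 (1987)

[V] Vlachos, A.: K3 surfaces with finite automorphism group in positive characteristic. arXiv:2610.35899

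[Y1] Yang, J.-G.: Sextic curves with simple singularities. Tohoku Math. J. 48, 203--227 (1996)

[Y2] Yang, J.-G.: Enumeration of combinations of rational double points on quartic surfaces. AMS/IP Stud. Adv. Math. 5, 275--312 (1997)

\endgroup
\end{document}
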